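# Second-order law for the critical percolation frontier of kagomé-like lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a lattice of the kagomé form, the percolation threshold is fixed by a relation between $P_3$ and $P_0$, the probabilities that a triangular unit joins all or none of its corners. Ziff and Gu proposed a linear approximation to this relation and conjectured that it is exact to first order at the solvable double-honeycomb point. We prove this and go one order further: the error is at most quadratic in the distance from that point, and the quadratic coefficient exists and is an absolutely convergent lattice sum. The main tool is a gradient estimate for the action of the star-triangle transformation on local perturbations. The result applies to "stack-of-triangle" lattices and to site-bond percolation on the honeycomb lattice.

---

Few percolation thresholds are known exactly, and the known planar ones come from duality. A large solvable family consists of triangular arrays of independent three-terminal units [1–3]. Let $P_3'$ be the probability that a unit joins all its corners and $P_0'$ the probability that it joins no two. Bollobás and Riordan [4] proved that, unless both vanish, the array has an infinite cluster exactly when

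$$P_3'>P_0'. \tag{1}$$

Self-duality is lost when the units are placed on the triangles of the kagomé lattice. This arrangement includes bond percolation on the kagomé and $(3,12^2)$ lattices and site-bond percolation on the honeycomb lattice. For isotropic units there is a critical frontier $P_3^c(P_0)$, one point of which is known. A star of three bonds gives the double honeycomb, with threshold $p^\star=\sqrt{p_h}$, where $p_h=1-2\sin(\pi/18)$. There $P_0^*=0.0965\ldots$ and $P_3^*=0.5273\ldots$. Extending Ref. [5], Ziff and Gu [6] approximated the frontier by $\Delta=0$, where

$$\Delta=P_3-P_3^*-b(P_0-P_0^*),\qquad b=1/(2-p^\star). \tag{2}$$

On numerical evidence they conjectured that this line is tangent to the frontier and lies above it.

Critical polynomials have since given very precise thresholds [7]. Scullard, Jacobsen and Ziff [8] used them to fit a Taylor series about $P_0^*$ with slope $b$. Such fits presuppose that the expansion exists, which to our knowledge has not been proved. Rigorous bounds come from the substitution method [9], which, applied unit by unit, leaves an error of first order in $P_0-P_0^*$. Here we prove that there is a finite constant $c$ such that, as $P_0\to P_0^*$ from either side,

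$$\boxed{P_3^c(P_0)=P_3^*+b(P_0-P_0^*)+\big(c+o(1)\big)(P_0-P_0^*)^2.} \tag{3}$$

We do not determine the sign of $c$, so the upper-bound conjecture remains open.

We prove a stronger statement, in which up and down units may differ. Call each star of the double honeycomb a *cell*, and let $\nu^\star$ be the law of its three bonds at $p^\star$. Writing $[s]$ for unit mass at $s\in\{0,1\}^3$, put

$$\sigma=[111]-[000],\qquad \tau=[000]+b[111]-\tfrac{1+b}{3}\big([110]+[101]+[011]\big). \tag{4}$$

A cell with law $\nu^\star+x\tau+\lambda\sigma$ has $P_0-P_0^*=x-\lambda$ and $\Delta=(1+b)\lambda$. These laws therefore represent all isotropic units near the solvable point.

Give the up and down cells parameters $(x_1,\lambda)$ and $(x_2,\lambda)$, and let $\lambda_c(x_1,x_2)$ be the threshold in $\lambda$. When the down cells have law $\nu^\star$, their bonds can be attached to the up cells. This gives the "martini" array of Ref. [6], with $P_3'-P_0'={p^\star}^2(2-p^\star)\Delta$. By (1) and monotonicity,

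$$\lambda_c(x,0)=\lambda_c(0,x)=0. \tag{5}$$

We shall show that for some constant $\kappa$,

$$\lambda_c(x_1,x_2)=\big(\kappa+o(1)\big)\,x_1x_2\qquad\text{as }(x_1,x_2)\to(0,0). \tag{6}$$

Setting $x_1=x_2$ gives (3), with $c=(1+b)\kappa$. The plan is to start from (5) and transfer part of the perturbation $\tau$ from the up cells to the down cells. The star-triangle transformation will show that this transfer is a discrete gradient, whose effect at distance $r$ is smaller than that of $\sigma$ by almost a factor $r$.

First we fix notation and state the results that we use. Let $\mathbb P$ be critical percolation on the double honeycomb. Pair each up cell $u$ with its neighbour $v$ in a fixed direction, and call the pair a *domino*. Let $B_r$ be the set of cells in the square of half-width $r$ about $u$, rounded to be connected and simply connected. Let $\pi_r$ be the partition of its boundary terminals induced by open paths in $B_r$.

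The four-arm event $A(r,s)$ is that two distinct clusters of $B_s\setminus B_r$ cross this annulus. Put $a(r,s)=\mathbb P(A(r,s))$, and write $a(s)$ when the inner box is one cell. Constants $C$ may change from line to line, and radii are large where needed.

(i) Rectangles of fixed shape have open crossings, and dual crossings, with probability bounded below. Three alternating arms from radius $r$ to radius $s$ in a half-plane have probability $O((r/s)^2)$ [10–12].

(ii) Changing the radii by bounded factors changes $a$ by a bounded factor, and for some $0<\alpha<1$,

$$a(r,s)\,a(s,t)\le Ca(r,t),\qquad a(r,s)\le C(r/s)^{1+\alpha}. \tag{7}$$

The first inequality is Kesten's [11,12]. The second is Garban's square-lattice bound in the appendix to Ref. [13], carried to the honeycomb by the comparison of arm events in Ref. [10].

(iii) Box crossing persists at bond probability $p$ up to scale $L$ if $|p-p^\star|L^2a(L)$ is small [11].

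(iv) Given (i) and (ii), the gluing theorem of Schramm and Smirnov [13] holds along a subsequence of any sequence of meshes tending to zero. Fix a piecewise smooth quad (topological rectangle), a simple rectifiable curve $\Gamma$, and $\delta>0$. There are then finitely many quads disjoint from $\Gamma$, and a fixed Boolean function of their crossing events, that predict the crossing of the given quad with error probability below $\delta$ for all fine meshes. Also, a small deformation of a quad changes its crossing event with small probability, uniformly over fine meshes.

A *defect* is a signed measure $\psi$ of total mass zero on the states of finitely many cells. We write $\psi^Q(f)$ for the integral of $f$ when the other cells have product law $Q$, and omit the superscript if $Q=\mathbb P$. Let $\sigma_y$ and $\tau_y$ denote (4) at cell $y$, and define

$$I^Q=\sigma_u^Q+\sigma_v^Q,\qquad D^Q=\tau_v^Q-\tau_u^Q,\qquad \|\psi\|_r=\max_{|f|\le1}|\psi(f(\pi_r))|. \tag{8}$$

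The cells of $B_r$ cannot affect $\pi_s$ unless $A(r,s)$ occurs. Hence a defect supported in $B_r$ satisfies

$$\|\psi\|_s\le a(r,s)\|\psi\|_r, \tag{9}$$

and every fixed defect has $\|\psi\|_s\le C_\psi a(s)$.

Let $\mathcal I_r$ be the set of $\{0,1\}$-valued functions of $\pi_r$ that increase when blocks are merged. A set of cells is *pivotal* for such a function if opening it and closing it give different values. Thus $\sigma_y^Q(f)$ is the probability that $y$ is pivotal. We call $f\in\mathcal I_{2r}$ *$\delta$-sensitive* if $\mathbb P(B_r\text{ is pivotal})\ge2\delta$.

We also need the exploration by faces of Garban, Pete and Schramm [14]. Follow every interface between open and dual clusters that starts on $\partial B_{2r}$, until it returns or reaches $B_r$. The tips of those that reach $B_r$ are joined alternately by explored open and dual paths, called *faces*. The partition $\pi_{2r}$ is determined by the exploration and by the noncrossing partition $m$ of the open faces made by the unexplored bonds.

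Call the exploration *good* if its tips are at least $\theta r$ apart. Two close tips force three alternating arms. By (i), with the one-arm bound near the corners, we can choose $\theta$ so that the exploration is good with probability at least $1-\delta$.

Given a good exploration, *every noncrossing $m$ has conditional probability at least $1/C_\delta$*. To see this, route the required open and dual connections through disjoint corridors in $B_r$. Attach each corridor to its face by a half-circuit of radius of order $\theta r$ about a tip. These half-circuits are needed only in the pockets between $\partial B_r$ and the faces, which are disjoint, so (i) and Harris's inequality apply.

The same construction gives a uniformly bounded increasing function $g_r$ of $\pi_{r/8}$ such that

$$I(g_r)\ge a(r)/C,\qquad \mathbb E[f\mid\pi_{r/8}]-g_r/C_\delta\ \text{ is increasing for all $\delta$-sensitive }f\in\mathcal I_{2r}. \tag{10}$$

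To define it, explore outward from $\partial B_{r/8}$ to $\partial B_{r/4}$, with a fixed small $\theta$. Let $N$ be the number of classes into which $\pi_{r/8}$ joins the open faces, and put $g_r=-\mathbb E[N;\text{good}\mid\pi_{r/8}]$. If $u$ has four arms to $\partial B_{r/4}$, opening it lowers $N$. Therefore $I(g_r)\ge a(r/4)-a(r/8)\mathbb P(\text{not good})\ge a(r)/C$.

For the second claim, let $\pi'$ be coarser than $\pi$. With probability at least $\delta$, the inward exploration is good and $f$ depends on $m$. There are then two blocks of some $m$ whose merger changes $f$ from $0$ to $1$. If the outward exploration is good and $N(\pi')<N(\pi)$, two of its faces are joined by $\pi'$ but not by $\pi$. Using corridors in $B_r\setminus B_{r/4}$, connect these faces to the two blocks, realize the rest of $m$, and cut off the other faces by dual paths. This has conditional probability at least $1/C_\delta$, and makes $f$ equal to $0$ for $\pi$ and $1$ for $\pi'$. Since $N$ is bounded on good explorations, (10) follows. In particular,

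$$I(f)\ge a(r)/C_\delta\qquad\text{for all $\delta$-sensitive }f\in\mathcal I_{2r}. \tag{11}$$

Next we come to the central estimate. A *move* $\Phi$ is either a lattice translation or the following random map:

- Merge each pair of bonds in series, giving the honeycomb lattice.
- Replace every up star by a triangle.
- Replace every triangle of the other orientation by a star.
- Translate the resulting honeycomb onto the original one, and split its bonds again.

Each replacement uses independent auxiliary randomness and a coupling that preserves the critical law and the connections between its terminals, as in Ref. [10]. Thus $\Phi$ preserves $\mathbb P$. For some $\ell$, the iterate $\Phi^h$ has range $\ell h$ and carries each open path to an open path that follows it within distance $\ell h$.

Moreover, if $r\ge s+\ell h$, then $\pi_r(\Phi^h\omega)$ depends on the cells of $B_s$ only through $\pi_s(\omega)$. Indeed, we may first perform all replacements whose input does not depend on $B_s$. The remaining ones take place inside $B_r$ and do not alter the connections of its boundary.

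Let $U\psi$ be the image of a defect under $\Phi$. It is again a defect, with support enlarged by at most $\ell$. We claim that for every $\beta>0$, if $r/h$ is large enough, then all defects supported in $B_{r/8}$ satisfy

$$\|(U^h-1)\psi\|_r\le\beta\|\psi\|_{r/8}. \tag{12}$$

It suffices to work along a subsequence of any sequence with $h/r\to0$. Let $\tilde\omega$ equal $\Phi^h\omega$ in $B_{r/2}$, equal $\omega$ outside $B_{r/2+\ell h}$, and be sampled afresh in between. The three parts are independent. So $\tilde\omega$ has law $\mathbb P$ if $\omega$ does, and signed law $U^h\psi$ if $\omega$ has signed law $\psi$.

Rescale by $r$, and let $\Gamma$ be the boundary of $B_{r/2}$. Under $\mathbb P$, a fixed quad outside $\Gamma$ eventually has the same crossing status in $\omega$ and $\tilde\omega$. For a quad inside $\Gamma$, a crossing of a slightly longer and thinner quad in $\omega$ gives a crossing in $\tilde\omega$. By the continuity in (iv) and the equality of the two laws, the statuses agree with probability tending to one. The gluing theorem extends this agreement to every fixed piecewise smooth quad.

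We deduce that $\pi_r(\omega)=\pi_r(\tilde\omega)$ with probability tending to one. The configurations coincide in the collar $B_r\setminus B_{3r/4}$, so we need only compare which clusters crossing the collar are joined. Cut $\partial B_r$ into arcs of length $\theta r$. By (i), both of the following hold with probability $1-O(\theta^{1/3})$:

- No arc is touched by two distinct clusters of its $\theta^{1/3}r$-neighbourhood that both reach the edge of that neighbourhood.
- No two clusters crossing the collar touch $\partial B_r$ within distance $3\theta^{1/3}r$ of each other.

Two such clusters are then joined in $B_r$ exactly when two arcs that they touch are joined. This is the crossing event of one of finitely many fixed quads. Letting $r/h\to\infty$ and then $\theta\to0$ proves the assertion.

To reach (12), the agreement must hold whatever happens in $B_{r/8}$. Explore $\omega$ from $\partial B_{r/4}$ to $B_{r/8}$. Given this exploration, the cells outside $B_{r/4}$ and all auxiliary randomness, both $\pi_r(\omega)$ and $\pi_r(\tilde\omega)$ are functions of $m$. Let $G$ be the event that they agree for every $m$. After a good exploration each $m$ has probability at least $1/C_\delta$, so

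$$\mathbb P(G^c)\le\delta+C_\delta\,\mathbb P\big(\pi_r(\omega)\ne\pi_r(\tilde\omega)\big).$$

The event $G$ does not involve $B_{r/8}$. Given everything outside that box, both partitions are functions of $\pi_{r/8}(\omega)$. The left side of (12) is therefore at most $2\mathbb P(G^c)\|\psi\|_{r/8}$, which proves (12).

This qualitative bound improves itself to an almost Lipschitz one, by the device of iterated differences familiar from elliptic regularity [15]. For a fixed defect $\psi$ and any $0<\gamma<1$, we claim that

$$\|(U-1)\psi\|_r\le Cr^{-\gamma}a(r). \tag{13}$$

Put $F(h,r)=\|(U^h-1)\psi\|_r/a(r)$. For $r\ge C_0h$ with $C_0$ large, $\|U^h\psi\|_r\le\|\psi\|_{r/2}$, so $F$ is bounded. Apply (12) to $(U^h-1)\psi$ in the identity

$$U^h-1=\tfrac12(U^{2h}-1)-\tfrac12(U^h-1)^2.$$

For any $\beta>0$ there is then $C_1\ge8C_0$ such that

$$F(h,r)\le\tfrac12F(2h,r)+\beta F(h,r/8)\qquad\text{for }r\ge C_1h.$$

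Choose $\beta$ with $2^{\gamma-1}+8^\gamma\beta\le1$. Induction on $\lfloor\log_2(r/h)\rfloor$, starting from $C_0\le r/h\le C_1$, gives $F(h,r)\le C(h/r)^\gamma$. This proves (13).

We now apply (13) to $D$. The cell $u$ and the three bonds continuing it form a unit whose terminals are the three honeycomb neighbours of $u$. On this unit, $\tau_u$ induces an isotropic signed law on partitions with total mass zero. Such laws form a plane, with coordinates $(P_0,P_3)$.

Differentiating the laws of the critical star and the critical triangle in their bond probabilities gives, with $q_h=1-p_h$,

$$S=(-6p_hq_h,\ 3p_h^2),\qquad T=(-3p_h^2,\ 6p_hq_h).$$

These vectors are independent because $p_h\ne2/3$. So $\tau_u$ acts on distant connections as a linear combination of $S$ and $T$, and $\tau_v$ acts as the same combination at $v$.

Each of $S$ and $T$ is a sum of three single-bond derivatives. A translation carries each bond of the star at $u$ to the parallel bond at $v$. The triangle about $u$ belongs to the triangular lattice that appears midway through a star-triangle move. The translation in that move can be chosen to carry any one of its bonds to the parallel bond of the triangle about $v$. Consequently $D$ has the same effect on $\pi_r$, for large $r$, as a sum of six defects $(U_i-1)\psi_i$. Thus

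$$\|D\|_r\le Cr^{-\gamma}a(r)\qquad\text{for every }\gamma<1. \tag{14}$$

To identify the coefficient in (3), we need a version of the ratio limit of Ref. [14]. For every defect $\psi$ there is a number $\Lambda(\psi)$ such that

$$\max_{f\in\mathcal I_r}|\psi(f)-\Lambda(\psi)I(f)|=o(a(r)). \tag{15}$$

Put $M_r(\rho)=\max_{f\in\mathcal I_r}(\psi-\rho I)(f)/a(r)$. This is nonnegative and nonincreasing in $\rho$. It is also bounded for each $\rho$ and Lipschitz in $\rho$, uniformly in $r$. Conditioning outside $B_r$ gives $M_s\le C_2M_r$ for $s\ge r$. It also gives $(\psi-\rho I)(f)\le C_2\delta M_r\,a(2r)$ if $f\in\mathcal I_{2r}$ is not $\delta$-sensitive.

Fix $\delta<1/(2C_2^2)$. Then $M_r(\rho)\to0$ under the following condition: for infinitely many $r$, $(\psi-\rho I)(f)\le0$ for all $\delta$-sensitive $f\in\mathcal I_{2r}$. Indeed, along a sparse sequence of such $r$, each value of $M_{2r}$ is at most half the preceding one. By (11), the condition holds for large $\rho$.

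Let $\rho_0$ be a limit point of the bounded ratio $\psi(g_r)/I(g_r)$. Let $\rho_1$ be the least $\rho\ge\rho_0$ with $M_r(\rho)\to0$, and suppose $\rho_1>\rho_0$. Decompose the increasing function in (10) into its level sets. Along the subsequence defining $\rho_0$, every $\delta$-sensitive $f$ then satisfies

$$(\psi-\rho_1I)(f)\le(\psi-\rho_1I)(g_r)/C_\delta+M_{r/8}(\rho_1)\,a(r/8)\le-a(r)/C.$$

Since $I(f)\le Ca(r)$, the condition holds for some $\rho<\rho_1$, a contradiction. So $M_r(\rho_0)\to0$. The same argument for $-\psi$ proves (15), with $\Lambda(\psi)=\rho_0$. It follows that $\Lambda$ is linear and $|\Lambda(\psi)|\le C\limsup_r\|\psi\|_r/a(r)$.

We next move away from the solvable point. Let $Q$ be any product law, not necessarily periodic, whose cell laws are within $\varepsilon$ of $\nu^\star$. All estimates below are uniform in $Q$ as $\varepsilon\to0$. Set

$$\gamma=1-\alpha/8,\qquad R=\varepsilon^{-1/(1-\alpha/4)},\qquad L=\varepsilon^{-1/(1-\alpha/2)}. \tag{16}$$

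Then $R^{-\gamma}=o(\varepsilon)$, $\varepsilon L^{1-\alpha}\to0$, and $L/R$ is a positive power of $L$. To *reset* a cell is to give it the law $\nu^\star$, and $Q_r$ denotes $Q$ with $B_r$ reset.

Kesten's stability argument [11] gives, about any centre,

$$Q(A(r,s))\le Ca(r,s)\qquad(s\le10L). \tag{17}$$

To verify it here, let $K$ be the best constant, and reset the cells of $B_{s/2}\setminus B_{2r}$ one at a time. A cell at distance $d$ affects $A(r,s)$ only if three independent events occur: $A(r,d/2)$, $A(2d,s)$, and four arms from the cell to distance $d/4$. Resetting it therefore costs at most $C\varepsilon K^3a(d)a(r,s)$. The final probability is at most $a(2r,s/2)$. There are $O(d)$ cells at distance $d$, so $K\le C+C\varepsilon L^{1-\alpha}K^3$. With $L$ fixed, $K$ is continuous in $\varepsilon$ and equals $1$ at $\varepsilon=0$. This proves (17).

Now let $f$ be a function of $\pi_{2r}$ with $|f|\le1$ and $r\le L$. Reset the cells of $B_r$ *in order of increasing distance* from $u$. When a cell at distance $d$ is reset, $B_{d/2}$ is already unperturbed. The cell affects $f$ only if it has four arms to distance $d/4$ and $A(2d,2r)$ occurs, and neither event involves $B_{d/2}$. For a defect supported in $B_{d/2}$, this step changes $\psi^Q(f)$ by at most

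$$C\varepsilon\|\psi\|_{d/2}\,a(d)\,a(d,r)\le C\varepsilon\|\psi\|_{d/2}\,a(r). \tag{18}$$

For a fixed defect, the finitely many nearer cells cost $O(\varepsilon a(r))$. Sum (18), using (9) for a general defect and (14) for $D$. For $k$ at least a fixed constant, and with $r=R$ in the second bound, we obtain

$$|\psi^Q(f)-\psi^{Q_r}(f)|\le C_\psi\,\varepsilon r^{1-\alpha}a(r),\qquad |D^{Q_k}(f)|\le C\big(R^{-\gamma}+\varepsilon k^{-7\alpha/8}\big)a(R). \tag{19}$$

The second bound is where (14) is essential: it makes $\sum_d d\,\|D\|_{d/2}$ converge.

Take $f\in\mathcal I_{2R}$. For fixed $k$, (17) shows that $D^Q(f)$ and $D^{Q_k}(f)$ differ by $O(\varepsilon a(R))$. Hence

$$|D^Q(f)|\le C\varepsilon a(R). \tag{20}$$

Suppose further that, in $B_L$, the up and down cells have laws $\nu^\star+\xi_i\tau+O(\varepsilon^2)$, with $i=1,2$ respectively. Expanding the product of these laws over $B_k$ gives

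$$D^Q(f)=D^{Q_k}(f)+\xi_1\psi_{k,1}^Q(f)+\xi_2\psi_{k,2}^Q(f)+O_k(\varepsilon^2a(R)),$$

where $\psi_{k,1}$ and $\psi_{k,2}$ are fixed defects on $B_k$. By (15) and the first bound in (19),

$$\psi_{k,i}^Q(f)=\Lambda(\psi_{k,i})I^Q(f)+o(a(R)).$$

A cell $y$ at distance $d$ contributes $\tau_y\otimes D$ to $\psi_{k,i}$. The argument for (18), at $Q=\mathbb P$, gives $|\Lambda(\tau_y\otimes D)|\le C\|D\|_{d/2}$. So $\Lambda(\psi_{k,i})$ has a limit $\kappa_i$ as $k\to\infty$. For example,

$$\kappa_1=\Lambda(\tau_u\otimes\tau_v)+\sum_{y\text{ up},\ y\ne u}\Lambda(\tau_y\otimes D), \tag{21}$$

and the sum converges absolutely. Letting $\varepsilon\to0$ and then $k\to\infty$ yields

$$D^Q(f)=(\kappa_1\xi_1+\kappa_2\xi_2)\,I^Q(f)+o(\varepsilon a(R)). \tag{22}$$

We must still compare these errors with the effect of raising $\lambda$. From now on, $f$ is the indicator that the origin is joined to the boundary of the square of half-width $n$. Centre the boxes on a domino $z$ at distance more than $10L$ from both the origin and that boundary. Write $I_z=I^Q(f)$, $D_z=D^Q(f)$ and $\Pi(r)=Q(B_r\text{ is pivotal})$. We claim that

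$$a(R)\,\Pi(2R)\le C\bar I_z,\qquad\text{where }\ \bar I_z=I_z+L^{-2}\sum_{|z'-z|\le2L}I_{z'}. \tag{23}$$

For $R\le r\le L/4$, condition on the cells outside $B_{4r}$. Resetting $B_{2r}\setminus B_r$ changes the probability that $B_{r/2}$ is pivotal by at most $C\varepsilon r^2a(r)=o(1)$. Whether $B_r$ is pivotal does not depend on the cells in $B_r$. Using (11) and then (19), we find

$$Q(B_{r/2}\text{ pivotal})\le Q_{2r}(B_r\text{ pivotal})+o(1)\le3\delta+C_\delta I^Q(f)/a(r).$$

Averaging over the conditionings for which $B_{4r}$ is pivotal gives

$$\Pi(r/2)\le3\delta\,\Pi(4r)+C_\delta I_z/a(r). \tag{24}$$

At scale $L$ a crude bound suffices. Condition outside $B_L$, and suppose that this box is pivotal. One open path in $B_L$ between two suitable boundary terminals then forces $f=1$. One dual path between two suitable boundary faces forces $f=0$. For the latter, take the ends of the dual path running along the origin's cluster on the outer boundary of the union of that cluster and $B_L$.

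The law $Q$ lies stochastically between the Bernoulli laws at $p^\star\pm C\varepsilon$. By (iii) and Harris's inequality, each of these two paths exists with probability at least a fixed negative power of $L$. The same is then true of the conditional variance of $f$. The Efron–Stein inequality bounds that variance by the sum of the pivotal probabilities of the cells. Therefore, for a fixed $C_3$,

$$\Pi(L)\le L^{C_3}\sum_{|z'-z|\le2L}I_{z'}.$$

Iterate (24) from $r=4R$ up to scale $L$. The number $J$ of steps is at least a constant times $\log L$, and $a(r)$ decreases by a bounded factor at each step. For $\delta$ small enough, the resulting geometric series converges and $(3\delta)^J\le L^{-C_3-2}$. This proves (23).

Now apply (20) and (22) conditionally on the cells outside $B_{2R}$. All terms vanish unless that box is pivotal. By (23),

$$|D_z|\le C\varepsilon\bar I_z,\qquad D_z=(\kappa_1\xi_1+\kappa_2\xi_2)I_z+o(\varepsilon)\bar I_z. \tag{25}$$

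The first estimate holds for every $Q$, and the second under the hypothesis of (22).

We can now prove (6) by an interpolation of the Aizenman–Grimmett type [16]. Assume $x_2\ne0$, let $\varepsilon$ be a large constant times $\max(|x_1|,|x_2|)$, and fix $\beta>0$. For $0\le t\le1$ put

$$\xi_1(t)=x_1+(1-t)x_2,\qquad \xi_2(t)=tx_2,\qquad w(t)=\kappa_1\xi_1(t)+\kappa_2\xi_2(t).$$

Call a domino *active* if it is more than $10L$ from the origin and from the boundary of the square, and *deep* if it is more than $20L$ from both. Define a product law $\mu_t$ as follows:

- Active dominoes have $\tau$-coefficients $\xi_i(t)$, and the others keep $\xi_i(0)$.
- Every domino starts with $\sigma$-coefficient $\lambda_z=\beta\varepsilon|x_2|$.
- On deep dominoes $\dot\lambda_z=-x_2w(t)+\beta\varepsilon|x_2|$. On all others $\dot\lambda_z=C_4\varepsilon|x_2|$.

Then

$$\frac{d}{dt}\mu_t(f)=x_2\sum_{z\text{ active}}D_z+\sum_z\dot\lambda_zI_z\ \ge0. \tag{26}$$

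To check the sign, note that each $I_{z'}$ has bounded total weight in $\sum_z\bar I_z$. If $z'$ is deep, the second estimate in (25) applies to every $z$ that contributes to its coefficient. The term $x_2w(t)$ cancels, and $\beta\varepsilon|x_2|$ absorbs the error when $\varepsilon$ is small. For the other $z'$, the first estimate suffices if $C_4$ is large.

By (5), $\mu_0$ percolates, so $\mu_1(f)$ is bounded below uniformly in $n$. On deep dominoes, $\mu_1$ has parameters $x_1$, $x_2$ and $\lambda^0+2\beta\varepsilon|x_2|$, where

$$\lambda^0=-x_2\int_0^1w(t)\,dt=-\kappa_1x_1x_2-\tfrac12(\kappa_1+\kappa_2)x_2^2.$$

Under the periodic law with these parameters, the annulus from radius $21L$ to $n-21L$ is thus crossed with probability bounded below. Letting $n\to\infty$ shows that this law percolates.

Conversely, start from the periodic law with parameters $x_1$, $x_2$ and $\lambda^0-2\beta\varepsilon|x_2|$. Run the transfer backward, with the same extra increments of $\lambda$. The deep dominoes end at $x_1+x_2$, $0$ and $-\beta\varepsilon|x_2|$. That law does not percolate, by (5), so neither does the starting law. Since $\beta$ is arbitrary,

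$$\lambda_c(x_1,x_2)=\lambda^0+o(\varepsilon|x_2|).$$

Taking $x_1=0$ and using (5) shows that $\kappa_1+\kappa_2=0$. By the symmetry between up and down cells we may assume $|x_2|\le|x_1|$. This proves (6) with $\kappa=-\kappa_1$, and hence (3), with $c=-(1+b)\kappa_1$ given by the sum (21).

We next apply (3) to units made of independent bonds of probability $p$, such as the stacks of triangles of Refs. [6,17]. Let $p_{\rm lin}$ solve $\Delta=0$, and let $e=P_0(p_{\rm lin})-P_0^*$. Both $P_3$ and $-P_0$ increase with $p$, so a change of order $e^2$ in $\Delta$ changes each of them by $O(e^2)$. The Poincaré inequality gives $d\Delta/dp\ge dP_3/dp\ge4P_3(1-P_3)$. Hence, as $e\to0$,

$$|p_c-p_{\rm lin}|\le\frac{|c|+o(1)}{4P_3^*(1-P_3^*)}\,e^2, \tag{27}$$

uniformly over all isotropic units, however many bonds they contain.

Finally, consider site-bond percolation on the honeycomb lattice, with site probability $p_s$ and bond probability $p_b$. Its unit is a star with bonds of probability $\sqrt{p_b}$ and a centre present with probability $p_s$. The condition $\Delta=0$ reads $p_sp_bp_h(3-\sqrt{p_hp_b})=1$. Differentiating, and using (3) and $3p_h^2-p_h^3=1$, we find that the true critical curve satisfies

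$$p_b=p_h+\frac{2(1-p_s)}{3p_h(2-p_h)}+\big(c'+o(1)\big)(1-p_s)^2\qquad(p_s\to1) \tag{28}$$

for a finite constant $c'$. The coefficient of $1-p_s$ is $0.7581\ldots$.

In conclusion, the critical frontier of kagomé-like lattices has a second-order expansion at the double-honeycomb point, and its linear term is the relation of Ziff and Gu. When the up and down units differ, the error of that relation is governed by the product of their two deviations. The remainder in (3) is not explicit, so the proof gives no new numerical interval for an individual lattice. The fit in Ref. [6] suggests $c\approx-0.06$. By (3), a proof that the sum (21) is positive would establish the conjectured upper bound throughout a neighbourhood of the solvable point.

---

[1] C. R. Scullard, Phys. Rev. E **73**, 016107 (2006).

[2] R. M. Ziff, Phys. Rev. E **73**, 016134 (2006).

[3] L. Chayes and H. K. Lei, J. Stat. Phys. **122**, 647 (2006).

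[4] B. Bollobás and O. Riordan, *Percolation on self-dual polygon configurations*, arXiv:1001.4674.

[5] C. R. Scullard and R. M. Ziff, Phys. Rev. E **73**, 045102(R) (2006).

[6] R. M. Ziff and H. Gu, Phys. Rev. E **79**, 020102(R) (2009); arXiv:0812.0181.

[7] C. R. Scullard and J. L. Jacobsen, Phys. Rev. Research **2**, 012050(R) (2020).

[8] C. R. Scullard, J. L. Jacobsen, and R. M. Ziff, *Critical percolation on the kagome hypergraph*, arXiv:2009.01913.

[9] J. C. Wierman, in *Disorder in Physical Systems* (Oxford University Press, 1990); J. Phys. A **49**, 475002 (2016).

[10] G. R. Grimmett and I. Manolescu, Ann. Probab. **41**, 2990 (2013); **41**, 3261 (2013).

[11] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[12] P. Nolin, Electron. J. Probab. **13**, 1562 (2008), including Sec. 8.1 on other lattices.

[13] O. Schramm and S. Smirnov, with an appendix by C. Garban, Ann. Probab. **39**, 1768 (2011).

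[14] C. Garban, G. Pete, and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).

[15] L. A. Caffarelli and X. Cabré, *Fully Nonlinear Elliptic Equations* (American Mathematical Society, 1995).

[16] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[17] A. Haji-Akbari and R. M. Ziff, Phys. Rev. E **79**, 021118 (2009).
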